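\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[DIV=11]{typearea}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{Simple Fully Dynamic $3$- and $5$-Spanners\\ with Worst-Case Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgraph is an \emph{$\alpha$-spanner} if passing to it lengthens no distance by more than a factor of~$\alpha$.
Bodwin and Krinninger [ESA'16] gave the first sublinear worst-case update times for maintaining $3$- and $5$-spanners of near-optimal size under edge insertions and deletions, namely $\tilde O(n^{3/4})$ and $\tilde O(n^{5/9})$.
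We give a short, self-contained proof of their result, with better bounds.
One algorithm maintains:
\begin{itemize}
\item a $3$-spanner with $O(n^{3/2}\log^{1/2} n)$ edges, or
\item a $5$-spanner with $O(n^{4/3}\log^{1/3} n)$ edges,
\end{itemize}
in $O(\log^2 n)$ time per update.
The size and time bounds always hold, and the stretch bound holds with high probability against an oblivious adversary.

The algorithm sorts edges into buckets by the clusters of their endpoints, outputs one edge per bucket, and corrects a few misplaced edges after each update.
It builds on the random clustering of Baswana et al.\ [TALG'12] and the backlog argument of Bernstein et al.\ [SODA'19], but it needs no recursion, no cluster hierarchy and no periodic rebuilding.
The only tail bound in the analysis is one use of Markov's inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

Spanners, introduced by Peleg and Sch\"affer~\cite{PS89}, are sparse subgraphs that approximate the distances of a graph up to a factor called the \emph{stretch}.
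Every graph on $n$ nodes has a $3$-spanner with $O(n^{3/2})$ edges and a $5$-spanner with $O(n^{4/3})$ edges~\cite{ADD93}, and neither bound can be improved~\cite{Wen91}.
The \emph{fully dynamic} problem is to keep such a spanner up to date while edges are inserted and deleted.

The early solutions were fast on average.
Ausiello et al.~\cite{AFI06} maintained $3$- and $5$-spanners in amortized time proportional to the maximum degree.
Baswana~\cite{Bas06} achieved constant expected time for small stretch, and Baswana, Khurana and Sarkar~\cite{BKS12} achieved polylogarithmic expected amortized time for general stretch.
An individual update could still take $\Omega(n)$ time.
These algorithms group the nodes into clusters, and a node that changes its cluster must revisit all of its edges.

Bodwin and Krinninger~\cite{BK16} gave the first sublinear \emph{worst-case} bounds.
Their main result consists of the following three guarantees, which hold with high probability against an oblivious adversary.
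\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcll}
In \cite{BK16} & Stretch & Size & Update time \\ \hline
Theorem 4.2 & $3$ & $O(n^{3/2}\log^{1/2} n\,\log\log n)$ & $O(n^{3/4}\log^4 n)$ \\
Theorem 4.4 & $5$ & $O(n^{4/3}\log^{2/3} n\,\log\log n)$ & $O(n^{5/9}\log^4 n)$ \\
Theorem 4.5 & $5$ & $O(n^{3/2}\log^{1/2} n\,\log\log n)$ & $O(n^{1/2}\log^4 n)$
\end{tabular}
\end{center}
Their proof orients the graph, splits it into pieces of small out-degree, spans part of each piece, and recurses on the remainder to depth $\log\log n$, with parameters balanced by computer algebra.\footnote{There is one step in the June 2016 version that we could not verify.
Lemma~4.3 there sums the size bound $O(n^2\log^2 n/d^2+n)$ over as many as $n/s$ pieces, but omits the sum of the terms $+n$.
With the parameters of Theorem~4.4, that sum is about $n^{13/9}$ on dense graphs, which exceeds $n^{4/3}$.
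The statement of that theorem is true regardless, by our Theorem~\ref{thm:main}.}

Two later papers cover much of this table.
Bernstein, Forster and Henzinger~\cite{BFH19} maintain a $(2k-1)$-spanner, for every constant $k$, in $O(\log^3 n)$ time per update with high probability.
They modify and reanalyze the multilevel algorithm of~\cite{BKS12}, and then apply a general reduction from expected to high-probability update time.
Their size bound $O(n^{1+1/k}\log^7 n\log\log n)$ matches the table up to logarithmic factors.
Bhattacharya, Saranurak and Sukprasert~\cite{BSS22}, building on~\cite{GP17}, give a very simple deterministic $3$-spanner with $O(n^{3/2})$ edges and worst-case update time $O(\sqrt n\log n)$.
This settles the first and third rows, but not the second.

In this paper we prove all three rows from scratch, by a single elementary argument.

\subsection{Our results}

Starting from the empty graph, and for an update sequence of any length, we maintain (Theorem~\ref{thm:main}):
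\begin{itemize}
\item a $3$-spanner of size $O(n^{3/2}\log^{1/2} n)$ in $O(\log^2 n)$ worst-case time per update, or
\item a $5$-spanner of size $O(n^{4/3}\log^{1/3} n)$ in $O(\log^2 n)$ worst-case time per update.
\end{itemize}
The first item implies the first row of the table, and the second implies the other two.
The adversary is oblivious, as in~\cite{BK16}, and the usual extension to weighted graphs applies.

The main simplification concerns the sparse $5$-spanner.
For stretch $3$ alone, the proof of~\cite{BSS22} is already short; here that case needs only a change of one symbol in the algorithm.

\subsection{Technical Contributions}

We start from the clustering construction of~\cite{BS07}, which is also the starting point of~\cite{BK16}.
Each node of high degree is joined to a neighboring random center.
For stretch $5$, the edges are placed in buckets according to the centers of their two endpoints, and one edge of each bucket is kept.

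We borrow two further ideas.
The first is to choose among the available centers in a random order, as in~\cite{BKS12}, so that the average update displaces few edges.
That constant expected update time is possible for small stretch goes back to~\cite{Bas06}.
The second is the idea behind the reduction of~\cite{BFH19}: give each of $O(\log n)$ independent copies a fixed amount of time per update, and show that each copy has no backlog with constant probability.
Lemma~\ref{lem:backlog} is a variant of their counter lemma, with one harmonic sum in place of a dyadic case analysis.

Used as a black box, that reduction buffers whole updates and suspends computations midway.
It rebuilds the data structure in the background to cope with long update sequences, and it multiplies the size by $\log n$, which is more than the table allows.
Our contribution is a direct algorithm that avoids all of this, in two ways.
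\begin{itemize}
\item \emph{We postpone only the movement of edges between buckets.}
The graph and the centers are always current.
A copy that is behind still outputs a subgraph with one edge per bucket, so its size is bounded by counting buckets.
Its backlog consists of current edges and never exceeds $n^2$.
Hence only the last $n^2$ updates enter the analysis, and nothing is ever rebuilt.
\item \emph{We ask each copy to span a given edge only with probability $1/2$.}
The repetition that protects against backlogs then also protects against missing centers, so no hitting set lemma is needed.
Edges at nodes of low degree are kept once for all copies, which keeps the logarithmic factors small.
\end{itemize}

\subsection{Other Related Work}

Elkin~\cite{Elk11} gave a dynamic spanner with very fast insertions, and Forster and Goranci~\cite{FG19} improved the amortized bounds of~\cite{BKS12} for large stretch.
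Chuzhoy and Parter~\cite{CP25} obtained deterministic worst-case bounds for large constant stretch.
We treat neither adaptive adversaries, as \cite{BSS22,CP25} do, nor stretch above $5$.
Our algorithm is Monte Carlo, like that of~\cite{BK16}, whereas that of~\cite{BFH19} is Las Vegas.

\section{Preliminaries}

Graphs are simple, undirected and, until the final remark, unweighted.
The node set $V$ is fixed and has size $n\ge 2$.
We write $N(v)$ for the neighborhood of $v$, $\dist_H$ for distances in $H$, and $|H|$ for the number of edges of $H$.
A subgraph $H$ of $G$ is an \emph{$\alpha$-spanner} if $\dist_H(u,v)\le\alpha\cdot\dist_G(u,v)$ for all $u,v\in V$.
It is enough to check this for the edges $\{u,v\}$ of $G$, since a shortest path can then be replaced edge by edge.

An \emph{update} inserts or deletes one edge.
The graph after update $t$ is $G_t$, and $G_0$ is empty.
The adversary is \emph{oblivious}: the sequence $G_0,G_1,\dots$ is fixed before any random choices are made.
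A guarantee holds \emph{with high probability} if, for a constant $a\ge1$ of our choice and for every $t$, it holds after update $t$ with probability at least $1-n^{-a}$.
By increasing $a$ and taking a union bound, it then holds throughout any given polynomially long run of updates.
We work on a word RAM that can draw uniformly random nodes, and $\log$ has base $2$.

\section{An Algorithm for Partial Spanners}

In this section we maintain a sparse subgraph that has a fair chance of spanning any given edge between nodes of high degree.

\begin{lemma}[Partial Spanner]\label{lem:partial}
For $\alpha\in\{3,5\}$ and every integer $1\le d\le n$, a subgraph $A$ of $G$ can be maintained so that:
\begin{itemize}
\item Every update takes $O(\log n)$ time.
\item At all times, $|A|=O(n^2/d)$ if $\alpha=3$, and $|A|=O(n+n^2/d^2)$ if $\alpha=5$.
\item For every $t$ and every edge $\{u,v\}$ of $G_t$ whose endpoints both have degree at least $d$, we have $\dist_A(u,v)\le\alpha$ after update $t$ with probability at least $1/2$.
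\end{itemize}
\end{lemma}

\subsection{A stable clustering}

Let $k=\lceil 3n/d\rceil$.
At the start, draw nodes $s_1,\dots,s_k$ from $V$ independently and uniformly.
These are the only random choices.
For each node $v$ of the current graph, let
\[
c[v]=\min\{\,i : s_i\in N(v)\,\},
\]
where $\min\emptyset=\infty$.
If $c[v]$ is finite, we call $s_{c[v]}$ the \emph{center} of $v$.
Let $X_t$ be the total degree in $G_t$ of the nodes $v$ for which update $t$ changes $c[v]$.

\begin{lemma}[Stable Centers]\label{lem:centers}
For every $t\ge1$:
\begin{enumerate}
\item A given node of degree at least $d$ in $G_t$ has no center with probability at most $1/8$.
\item $\Ex[X_t]\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first probability is at most $(1-d/n)^k\le e^{-3}<1/8$.

For the second claim, let $\{u,v\}$ be the updated edge.
Only $c[u]$ and $c[v]$ can change.
Let $G^+$ be whichever of $G_{t-1}$ and $G_t$ contains the edge.
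The value $c[u]$ changes only if $v$ is the center of $u$ in $G^+$.
Since $G^+$ is a fixed graph, all neighbors of $u$ in it are equally likely to be this center.
So $c[u]$ changes with probability at most $1/\deg_{G^+}(u)$, and in that case $u$ contributes at most $\deg_{G^+}(u)$ to $X_t$.
The same holds for $v$.
\end{proof}

\subsection{Maintaining a partial $3$- or $5$-spanner}

\subsubsection{Algorithm}

Each edge $\{u,v\}$ has two \emph{arcs}, $(u,v)$ and $(v,u)$.
The \emph{label} of the arc $(u,v)$ is
\[
(c[u],\,v)\quad\text{if }\alpha=3,
\qquad\qquad
(c[u],\,c[v])\quad\text{if }\alpha=5.
\]
We keep a \emph{bucket} for every possible label, including those that contain $\infty$.
Every arc of the current graph lies in exactly one bucket, possibly that of an outdated label.
To \emph{file} an edge is to move its two arcs to the buckets of their current labels.
The subgraph $A$ consists of
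\begin{itemize}
\item the edge from each node to its center, if it has one, and
\item the edge of the first arc in each nonempty bucket.
\end{itemize}

Every node also has a \emph{to-do list}, which is a subset of its incident edges.
Let $T=\lceil16\ln n\rceil+9$.
An update to the edge $\{u,v\}$ is handled in three steps.
\begin{enumerate}
\item Recompute $c[u]$ and $c[v]$.
If the edge was inserted, file it.
If it was deleted, remove it from the buckets and the to-do lists.\label{step:edge}
\item For each $w\in\{u,v\}$ for which $c[w]$ changed, set the to-do list of $w$ to all edges at $w$.\label{step:list}
\item Repeat $T$ times: if some to-do list is nonempty, remove one edge from it and file that edge.\label{step:work}
\end{enumerate}

\subsubsection{Analysis}

The main point is that step~\ref{step:work} is likely to have kept up with step~\ref{step:list}.

\begin{lemma}[No Backlog]\label{lem:backlog}
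For every $t\ge1$, with probability at least $3/4$ all to-do lists are empty after update $t$.
\end{lemma}

\begin{proof}
Let $Q_\tau$ be the total length of the to-do lists after update $\tau$, so that $Q_0=0$ and always $Q_\tau\le n^2$.
If $Q_\tau>0$, then all $T$ rounds of step~\ref{step:work} removed an entry, and so
\begin{equation}\label{eq:queue}
Q_\tau\le Q_{\tau-1}+X_\tau-T.
\end{equation}

Suppose that $Q_t>0$, and let $j\ge1$ be the smallest integer with $Q_{t-j}\le j$.
The number $m=\min(t,n^2)$ satisfies this condition, so $j\le m$.
By the choice of $j$, all of $Q_{t-j+1},\dots,Q_t$ are positive.
Summing \eqref{eq:queue} over these $j$ updates gives
\[
0<Q_t\le j+(X_{t-j+1}+\dots+X_t)-jT.
\]
Hence $Q_t>0$ implies
\[
Z:=\sum_{i=1}^{m}\frac{X_{t+1-i}}{i}\;\ge\;\frac{X_{t-j+1}+\dots+X_t}{j}\;>\;T-1.
\]
The random variable $Z$ is defined without reference to $j$, and Lemma~\ref{lem:centers} gives $\Ex[Z]\le2(1+2\ln n)\le(T-1)/4$.
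By Markov's inequality, $\Pr[Q_t>0]\le1/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partial}]
\emph{Stretch.}
By Lemmas~\ref{lem:centers} and~\ref{lem:backlog}, with probability at least $1-\frac18-\frac18-\frac14=\frac12$, both $u$ and $v$ have centers and all to-do lists are empty.
Assume that this happens.
An edge is put on a to-do list whenever one of its labels changes, and it leaves the list only by being filed or deleted.
Therefore every arc now lies in the bucket of its current label.
In particular, the first arc $(u',v')$ in the bucket containing $(u,v)$ has the same label as $(u,v)$.
If $\alpha=3$, then $c[u']=c[u]$ and $v'=v$, so $A$ contains the walk
\[
u,\ s_{c[u]},\ u',\ v.
\]
If $\alpha=5$, then $c[u']=c[u]$ and $c[v']=c[v]$, so $A$ contains the walk
\[
u,\ s_{c[u]},\ u',\ v',\ s_{c[v]},\ v.
\]

\emph{Size.}
Step~\ref{step:edge} ensures that $A$ is a subgraph of the current graph.
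It has at most $n$ edges to centers and at most one edge per bucket.
There are $(k+1)n$ buckets if $\alpha=3$ and $(k+1)^2$ if $\alpha=5$, and $k+1\le5n/d$.

\emph{Update time.}
At the start, record for each sampled node its first position in $s_1,\dots,s_k$.
Each node $w$ keeps the positions of its sampled neighbors in a balanced search tree, whose minimum is $c[w]$.
The buckets are doubly linked lists, stored in an array indexed by labels.
The edges at $w$ are split between two doubly linked lists, the to-do list and the rest, so step~\ref{step:list} is a concatenation of lists.
One more list holds the nodes whose to-do list is nonempty.
Each node and each edge has pointers to its $O(1)$ list entries, and the updated edge is found in a search tree keyed by endpoints.
Thus step~\ref{step:edge} takes $O(\log n)$ time, while step~\ref{step:list} and each round of step~\ref{step:work} take $O(1)$ time.
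To store $A$ explicitly, we count for each edge how many nodes and buckets select it, and keep a list of the edges with positive count.
Each of the operations above changes $O(1)$ counts.
\end{proof}

\section{Independent Copies for a Full Spanner}

It remains to amplify the success probability and to cover the edges at nodes of low degree.

\begin{theorem}\label{thm:main}
Under any number of edge insertions and deletions, starting from the empty graph, one can maintain a $3$-spanner of size $O(n^{3/2}\log^{1/2}n)$, or a $5$-spanner of size $O(n^{4/3}\log^{1/3}n)$, in $O(\log^2n)$ time per update.
The size and time bounds always hold.
The stretch bound holds with high probability against an oblivious adversary.
\end{theorem}

\begin{proof}
Run $r=\lceil(a+2)\log n\rceil$ independent copies of the algorithm of Lemma~\ref{lem:partial}, with outputs $A_1,\dots,A_r$.
In addition, every node $v$ marks $\min(d,\deg(v))$ of its edges.
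With a list of marked and a list of unmarked edges at each node, an update changes $O(1)$ marks at constant cost each.
Let $B$ be the set of edges marked by at least one endpoint, and output
\[
H=B\cup A_1\cup\dots\cup A_r.
\]
The union is stored with one count per edge, as above.
The update time is $O(r\log n)=O(\log^2n)$.

Fix $t$ and an edge $\{u,v\}$ of $G_t$.
If an endpoint has degree less than $d$, then the edge is in $B$.
Otherwise, each copy independently gives $\dist_{A_i}(u,v)\le\alpha$ with probability at least $1/2$, so $\dist_H(u,v)>\alpha$ with probability at most $2^{-r}\le n^{-a-2}$.
By a union bound over the edges, $H$ is an $\alpha$-spanner of $G_t$ with probability at least $1-n^{-a}$.

Finally, we choose $d$.
For $\alpha=3$, taking $d=\lceil(n\log n)^{1/2}\rceil$ gives
\[
|H|\le nd+r\cdot O(n^2/d)=O(n^{3/2}\log^{1/2}n).
\]
For $\alpha=5$, taking $d=\lceil(n\log n)^{1/3}\rceil$ gives
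\[
|H|\le nd+r\cdot O(n+n^2/d^2)=O(n^{4/3}\log^{1/3}n).\qedhere
\]
\end{proof}

The only preprocessing is to draw the centers and allocate the empty lists, which takes time proportional to the size bound.

\paragraph{Remark on edge weights.}
The standard binning argument (see, e.g.,~\cite{BKS12}) extends the theorem to weights in $[1,W]$.
For $\eps>0$, put an edge of weight $w$ in class $\lfloor\log_{1+\eps}w\rfloor$, and apply Theorem~\ref{thm:main} to each class as an unweighted graph.
An edge of weight $w$ is then spanned by at most $\alpha$ edges, each of weight at most $(1+\eps)w$, so the stretch is $(1+\eps)\alpha$.
The size grows by a factor of at most $1+\log_{1+\eps}W$.
Each edge lies in only one class, so the update time and the union bound over edges are unchanged.

\end{document}
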